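\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fd}{\mathbb{F}_\delta}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sp}{\mathcal{S}}

\title[Algebraic integrability with bounded genus: a short proof]{Algebraic integrability with bounded genus:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

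\begin{abstract}
We give short proofs of the results of Galindo, Monserrat and P\'erez-Callejo on deciding whether a polynomial foliation of the plane has a rational, or a polynomial, first integral of given genus $g\neq1$. In the polynomial case the genus turns out to be unnecessary: the degree of the first integral is read off from one system of linear equations.
\end{abstract}

\maketitle

\section{Introduction}

The question of whether the solutions of a planar polynomial differential equation are algebraic curves goes back to Darboux \cite{Dar}, Poincar\'e \cite{Poi} and Painlev\'e \cite{Pai}. Poincar\'e pointed out that the difficulty lies in bounding the degree of a rational first integral, since a finite computation does the rest. Painlev\'e asked for the genus of the general solution. By the examples of Lins Neto \cite{LN}, neither number is controlled by the degree of the foliation and the analytic type of its singularities.

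More can be said once the genus is prescribed. Pereira \cite{Per} and Pereira and Svaldi \cite{PS} obtained degree bounds from the birational theory of foliations. Galindo and Monserrat \cite{GM} gave an algorithm for genus $g\ne1$ which needs at most two dicritical divisors, or else enough known invariant curves. For polynomial first integrals whose factors have one place at infinity, an algorithm that does not use the genus was given in \cite{FGM}.

Galindo, Monserrat and P\'erez-Callejo \cite{GMP} allow any number of dicritical divisors. They attach a rational divisor class $T$ to the foliation. Their main theorem \cite[Theorem 3.15]{GMP} says that $T^2<0$ rules out a rational first integral, and that when $T^2=0$ the fibre class of such an integral is a multiple of $T$. From it they derive a test for rational first integrals of genus $g\neq1$, which is inconclusive in one case \cite[Algorithm 3.22]{GMP}. The test is always conclusive if the irreducible factors of the denominator are prescribed, and in particular for polynomial first integrals \cite[Remark 3.24, Corollary 3.25]{GMP}.

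Recently Huang, Liu and Zhang \cite{HLZ} decided algebraic integrability in full for foliations over $\overline{\mathbb Q}$. Over that field their theorem is stronger than the decision results of \cite{GMP} and of this paper. Its proof is much longer: it involves base change along a multisection, integrating factors on cyclic covers, and the computation of torsion points and endomorphisms of abelian varieties. Our aim is a simple proof of the results of \cite{GMP}, and we use neither paper in our arguments.

\emph{The \textbf{main results} are the following. Theorem \ref{main} contains the main theorem of \cite{GMP}. Algorithm \ref{algrat} decides whether there is a rational first integral of genus $g\neq 1$ in every case in which the algorithm of \cite{GMP} does, and Corollary \ref{denom} treats prescribed denominators. Theorem \ref{poly} and Algorithm \ref{algpoly} decide whether there is a polynomial first integral, with no hypothesis on its genus.}

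Two observations replace the computations of \cite{GMP}. First, the normalized candidates for the fibre class lie on a Euclidean sphere with centre $T$ and radius $\sqrt{T^2}$. This gives the main theorem at once, and one degree bound then covers all the branches of the algorithm. Second, the fibre at infinity of a polynomial is a tree of rational curves that can be located from the foliation. Its intersection matrix determines its multiplicities up to a common factor, and that factor is $1$ because the tree is simply connected. The genus served in \cite{GMP} to find this factor, so it can be dropped, along with $T$ and the canonical classes.

The affine space of candidates and the class $T$ are due to \cite{GMP}, following \cite{GM}, and the first observation is an intrinsic form of the maximization carried out there. The second rests on two classical facts about fibrations, which we prove in the form needed: Zariski's lemma, and the fact that a simply connected fibre is not multiple \cite[III.8]{BHPV}. For polynomials, the latter is closely related to the known statement that the degrees of the dicritical divisors of a primitive polynomial are coprime (see \cite{CD}).

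Section \ref{prelim} fixes the notation and proves two standard lemmas. Section \ref{core} contains the main results; its last subsection, on polynomial first integrals, is independent of the other two. Section \ref{examples} gives examples.

\section{Preliminaries}\label{prelim}

\subsection{Foliations and their extensions}

Let $\omega$ be a polynomial $1$-form on $\C^2$ with coprime coefficients. The foliation $\omega=0$ extends to a foliation $\F$, with isolated singularities, on a surface $S_0$ that we may choose to be $\PP^2$ or any Hirzebruch surface $\fd$.

On $\PP^2$ we write $L$ for the class of a line and $C_\infty$ for the line at infinity. On $\fd$ the ruling is given by $x$, and the complement of $\C^2$ consists of the fibre $x=\infty$, of class $F$, and the section $C_\infty=\{y=\infty\}$, of class $M$. Here $F^2=0$, $F\cdot M=1$ and $M^2=\delta$. The sections of $aF+bM$ are spanned by the monomials $x^iy^j$ with $0\le j\le b$ and $0\le i\le a+\delta j$. On $\fd$ we exclude, as does \cite{GMP}, the foliation $dx=0$, which has the first integral $x$.

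\subsection{Reduction of singularities}

We use two classical facts on foliations. By Seidenberg's theorem \cite{Sei}, there is a finite sequence of point blowups $Z'\to S_0$ after which all singularities are simple. Through a regular point or a simple singularity there pass at most two invariant analytic branches \cite[Chapter 1]{Bru}.

Take the sequence minimal. An exceptional curve is \emph{dicritical} if it is not invariant. If we blow up only the centres of the dicritical curves and the points to which they are infinitely near, we obtain the \emph{dicritical reduction} $\pi\colon Z\to S_0$. The remaining map $Z'\to Z$ contracts only invariant curves.

The real N\'eron--Severi space $NS(Z)$ is the orthogonal sum of $\pi^*NS(S_0)$ and the lines spanned by the total transforms $E_1^*,\dots,E_n^*$ of the exceptional curves, with $(E_i^*)^2=-1$. Set
\[
G=H=\pi^*L\quad\text{on }\PP^2,\qquad\quad G=\pi^*F,\quad H=\pi^*(F+M)\quad\text{on }\fd .
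\]
Let $K$ be the canonical class of $Z$, let $K_\F$ be that of the foliation on $Z$, and put $N=K_\F-K$. The foliation on $Z$ is defined by a section of $\Omega^1_Z(N)$ with isolated zeros.

As in \cite{GMP}, the algorithms assume exact computation with the coefficients of $\omega$ and take the dicritical reduction as part of the input. It provides all the classes above.

\subsection{Rational first integrals}

A \emph{first integral} is a non-constant $R\in\C(x,y)$ with $\omega\wedge dR=0$, and $\F$ is \emph{algebraically integrable} if it has one. The degree of $R$ is the larger of the degrees of its reduced numerator and denominator. The following lemma is well known; compare \cite[Section 3]{GM} and \cite[Lemma 2.1]{HLZ}.

\begin{lemma}\label{fibration}
Suppose that $\F$ is algebraically integrable. Then there is a morphism $f\colon Z\to\PP^1$ with connected fibres such that the first integrals are the functions $u\circ f$ with $u\in\C(t)\setminus\C$. Let $D$ be the class of a fibre and $g$ the genus of a general one.
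\begin{itemize}
\item[(a)] An integral curve $C\subset Z$ is invariant if and only if it lies in a fibre. Thus $D\cdot C=0$ if $C$ is invariant, and $D\cdot C>0$ otherwise.
\item[(b)] $D^2=0$, $\ K\cdot D=2g-2$, $\ N\cdot D=0$ and $G\cdot D>0$.
\item[(c)] $\deg f\le H\cdot D$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R$ be a first integral. Infinitely many invariant branches, given by the level curves of $R$, would pass through any point of indeterminacy. So $R$ is a morphism on $Z'$. Near a general point of an integral curve, the foliation is $ds=0$ for a local coordinate $s$, and $R$ is a non-constant function of $s$. Hence the curve is invariant if and only if $R$ is constant on it. In particular $R$ is constant on the fibres of $Z'\to Z$ and descends to a morphism on $Z$.

Let $R=u\circ f$ be its Stein factorization. The target of $f$ is $\PP^1$ because $Z$ is rational, and (a) follows. Any other first integral is constant on invariant curves, hence on the fibres of $f$, and so factors through $f$.

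A general fibre is smooth and invariant, and it avoids the singularities of the foliation. The tangent bundle of the foliation therefore restricts to that of the fibre, and $K_\F\cdot D=2g-2$. Since $D^2=0$, adjunction gives $K\cdot D=2g-2$ as well. A general curve of class $G$ is not invariant, so $G\cdot D>0$. This proves (b).

Finally, $f$ is a quotient of two sections of $\pi_*D$. On $\PP^2$ these have degree $H\cdot D$. On $\fd$, with $\pi_*D=aF+bM$, their monomials have degree at most $a+(\delta+1)b=H\cdot D$.
\end{proof}

The function $f$, unique up to a M\"obius transformation, is the \emph{primitive} first integral. The number $g$ is called the \emph{genus} of any first integral of $\F$. We keep the notation $f$, $D$, and put
\[
T_\F=D/(G\cdot D).
\]
The next lemma is Poincar\'e's remark; see \cite{BCCW} for efficient versions.

\begin{lemma}\label{search}
Given $B$, one can decide whether $\F$ has a first integral of degree at most $B$ and, if so, compute $f$ and $g$.
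\end{lemma}

\begin{proof}
For $e=1,2,\ldots\le B$, look for linearly independent polynomials $P,Q$ of degree at most $e$ with $\omega\wedge(Q\,dP-P\,dQ)=0$. These are polynomial equations and inequations in the coefficients, so elimination finds a solution if there is one. As $\deg(u\circ f)=\deg u\cdot\deg f$, the first solution $P/Q$ is primitive. Its polar divisor on $Z$ has class $D$, and $g=1+\frac12K\cdot D$.
\end{proof}

\section{First integrals with given genus}\label{core}

\subsection{The sphere of candidates}

We no longer assume that $\F$ is algebraically integrable. Fix a finite, possibly empty, set $\Sigma$ of invariant integral curves on $S_0$. Let $V\subseteq NS(Z)$ be spanned by $N$, the strict transforms of the curves in $\Sigma$, and the invariant exceptional curves of $\pi$. Define
\begin{gather*}
\A=\{\xi\in V^\perp : G\cdot\xi=1\},\qquad \Sp=\{\xi\in\A:\xi^2=0\},\\
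\Sp^+=\{\xi\in\Sp:\xi\cdot E>0\text{ for every dicritical curve }E\}.
\end{gather*}

The intersection form is negative definite on $W=V^\perp\cap G^\perp$. Indeed, a class $w\in G^\perp$ has the form $cG+\sum c_iE_i^*$, with $c=0$ on $\PP^2$, and $w^2=-\sum c_i^2$. It remains to see that $G\notin W$ on $\fd$. There the section of $\Omega^1_Z(N)$ defining the foliation restricts to a non-zero section of $\Omega^1_{\PP^1}(N)$ on a general fibre of the ruling, so $N\cdot G\geq2$.

If $\A$ is not empty, it is a translate of $W$. It then contains a unique class $T$ orthogonal to $W$, which is rational because it solves rational linear equations. For $\xi\in\A$ we have $\xi-T\in W$, so
\begin{equation}\label{pyth}
T\cdot\xi=T^2\qquad\text{and}\qquad \xi^2=T^2+(\xi-T)^2 .
\end{equation}
Hence, for the Euclidean norm $\|w\|^2=-w^2$ on $W$,
\begin{equation}\label{sphere}
\Sp=\{\xi\in\A:\|\xi-T\|^2=T^2\}.
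\end{equation}

\begin{theorem}\label{main}
If $\F$ is algebraically integrable, then $T_\F\in\Sp^+$; in particular $\A\ne\emptyset$. Moreover, whenever $\A\neq\emptyset$:
\begin{itemize}
\item[(a)] If $T^2<0$, then $\F$ is not algebraically integrable.
\item[(b)] If $T^2=0$ and $\F$ is algebraically integrable, then $T_\F=T$, and $T\cdot E$ is a positive rational number for every dicritical curve $E$.
\item[(c)] If $\F$ is algebraically integrable and $D\in V$, then $T^2=0$.
\end{itemize}
\end{theorem}

\begin{proof}
That $T_\F\in\Sp^+$ is Lemma \ref{fibration}(a),(b). By \eqref{sphere}, $\Sp$ is empty if $T^2<0$ and equals $\{T\}$ if $T^2=0$. This gives (a) and (b). In (c), $T^2=T\cdot T_\F=0$ by \eqref{pyth}, since $T\in V^\perp$.
\end{proof}

\begin{remark}\label{dictionary}
Parts (a) and (b) are \cite[Theorem 3.15]{GMP}, written without coordinates. There $\Sigma$ is required to be \emph{restricted}: the listed generators of $V$ are linearly independent, which we do not need, and $G\notin V$, which means $\A\neq\emptyset$. The points of $\A$ are denoted $T_\alpha$, with $\alpha\in\R^\ell$ and $\ell=\dim\A$. The $\alpha_j$ are coefficients in the basis dual, up to sign, to the irreducible exceptional curves; that is, they are the intersection numbers of $T_\alpha$ with $\ell$ of the dicritical curves. The vector $\alpha_\F^\Sigma$ is the critical point of $\alpha\mapsto T_\alpha^2$, so $T_{\alpha_\F^\Sigma}=T$ by \eqref{pyth}.

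For $T^2>0$, let $\mathfrak D$ be the set of rational points of $\Sp$ with $\alpha_1,\dots,\alpha_\ell\ge0$. Let $p_{\inf}$ and $p_{\sup}$ be the infimum and supremum on $\mathfrak D$ of $K\cdot\xi=K_\F\cdot\xi$. Then \cite[Algorithm 3.22]{GMP} is conclusive in the following two cases, and only in those:
\begin{equation}\label{cases}
T^2\le0;\qquad\qquad T^2>0,\quad \mathfrak D\ne\emptyset\quad\text{and}\quad p_{\inf}\,p_{\sup}>0 .
\end{equation}
\end{remark}

\subsection{An algorithm for rational first integrals}

For $g\neq1$ put
\[
\beta_g=\sup\Big\{(2g-2)\,\frac{H\cdot\xi}{K\cdot\xi}\ :\ \xi\in\Sp^+,\ K\cdot\xi\neq0\Big\},
\]
with $\beta_g=0$ if the set is empty.

\begin{theorem}\label{bound}
If $\F$ has a first integral of genus $g\ne1$, then $\deg f\le\beta_g$. For any $\F$, the number $\beta_g$ is finite in both cases \eqref{cases}.
\end{theorem}

\begin{proof}
The class $\xi=T_\F$ lies in $\Sp^+$ and is proportional to $D$, and $K\cdot D=2g-2\ne0$. The quotient in the definition of $\beta_g$ therefore takes the value $H\cdot D\geq\deg f$ at this class.

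If $T^2\le0$, then $\Sp$ has at most one point and $\beta_g$ is finite. In the second case, $|K\cdot\xi|\ge\mu:=\min(|p_{\inf}|,|p_{\sup}|)>0$ on $\mathfrak D$. The sphere $\Sp$ has a rational point, so its rational points are dense, by stereographic projection. The subset $\Sp^+$ is open in $\Sp$ and its rational points belong to $\mathfrak D$. Hence $|K\cdot\xi|\geq\mu$ on $\Sp^+$. Since $H\cdot\xi$ is bounded on the compact set $\Sp$, again $\beta_g$ is finite.
\end{proof}

If $p_{\inf}$ and $p_{\sup}$ are taken over real points instead, the same proof applies without the density step.

\begin{algorithm}\label{algrat}\

\textbf{Input:} The form $\omega$, the dicritical reduction, the set $\Sigma$, and a non-negative integer $g\neq1$.

\textbf{Output:} A first integral of genus $g$; or $0$, meaning that there is none; or $-1$, meaning no decision. The output $-1$ never occurs in the cases \eqref{cases}.
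\begin{enumerate}
\item If $\beta_g=\infty$, return $-1$. Otherwise compute an integer $B\ge\beta_g$.
\item Apply Lemma \ref{search} with this $B$. If it finds a first integral and the genus is $g$, return it. Otherwise return $0$.
\end{enumerate}
\end{algorithm}

\noindent\emph{Justification.} The set defining $\beta_g$ is described by polynomial equations and inequalities over $\mathbb Q$. Step (1) is therefore effective, by Tarski's decision procedure for such conditions \cite{BPR}; for $T^2\le0$ it amounts to evaluating at $T$. The rest is Theorem \ref{bound}. \qed

\begin{corollary}\label{denom}
Given $g\neq1$ and irreducible polynomials $q_1,\dots,q_r$, one can always decide whether $\F$ has a first integral of genus $g$ of the form $P/(q_1^{a_1}\cdots q_r^{a_r})$, with $P\in\C[x,y]$ and positive integers $a_i$, and compute one if so.
\end{corollary}

\begin{proof}
Put $q=q_1\cdots q_r$. We are asking for a first integral in $\C[x,y,1/q]$. Let $Y\subset S_0$ be the complement of $\{q\neq0\}\subset\C^2$, and let $\Sigma$ be the set of invariant components of $Y$. Let $\Theta\subset Z$ be the union of $\pi^{-1}(Y)$ and the exceptional curves.

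An algebraically integrable $\F$ has a first integral in $\C[x,y,1/q]$ if and only if some fibre of $f$ lies in $\Theta$. Indeed, if $u\circ f$ is such an integral, the fibre over any pole of $u$ lies in $\Theta$. Conversely, if a fibre lies in $\Theta$, move it over $\infty$. Then $f$ is regular on $\{q\neq0\}$ away from finitely many points, so it belongs to $\C[x,y,1/q]$.

The components of such a fibre are invariant, so their classes lie in $V$. Then $D\in V$, and $T^2=0$ by Theorem \ref{main}(c). The answer is thus negative if $\A=\emptyset$ or $T^2\neq0$. If $T^2=0$, Algorithm \ref{algrat} is conclusive. When it returns $f$, it only remains to examine the finitely many fibres that contain a component of $\Theta$.
\end{proof}

\subsection{Polynomial first integrals}

This subsection uses only Lemma \ref{fibration}. The curve $\Delta=\pi^{-1}(S_0\setminus\C^2)$ is a tree of smooth rational curves with normal crossings, because $S_0\setminus\C^2$ is one and blowups preserve this property. Let $C_0\subset\Delta$ be the strict transform of $C_\infty$. When $C_0$ is invariant, take the union of the invariant components of $\Delta$, and let
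\[
\Gamma=C_0\cup C_1\cup\dots\cup C_s
\]
be its connected component containing $C_0$. Consider the linear system
\begin{equation}\label{system}
\sum_{i=0}^s(C_i\cdot C_j)\,m_i=0,\qquad j=0,\dots,s.
\end{equation}

\begin{theorem}\label{poly}
Suppose that $\F$ has a polynomial first integral. Then $C_0$ is invariant, and the solutions of \eqref{system} are the multiples of one vector $(m_0,\dots,m_s)$ of positive integers with greatest common divisor $1$. The divisor $\sum m_iC_i$ is the polar divisor of a primitive first integral $f$, which is a polynomial. On $\PP^2$, its degree is $m_0$.
\end{theorem}

\begin{proof}
Let $u\circ f$ be a polynomial, and choose the coordinate on $\PP^1$ so that $u(\infty)=\infty$. Then $f^{-1}(\infty)\subseteq\Delta$, so $f$ is a polynomial too. It has a pole along $C_0$, of order $\deg f$ on $\PP^2$ and $\deg_yf>0$ on $\fd$. The fibre $f^{-1}(\infty)$ is connected, contains $C_0$ and consists of invariant components of $\Delta$, so it lies in $\Gamma$. Conversely, $f$ is constant on $\Gamma$. The polar divisor of $f$ is therefore $\sum m_iC_i$ with all $m_i>0$, and $m=(m_i)$ solves \eqref{system} by Lemma \ref{fibration}(a).

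Given any real solution of \eqref{system}, subtract a multiple of $m$ to obtain a solution $z$ with all $z_i\geq0$ and some $z_j=0$. The $j$th equation forces $z_i=0$ for every $C_i$ that meets $C_j$. As $\Gamma$ is connected, $z=0$. So all solutions are multiples of $m$.

Let $k=\gcd(m_0,\dots,m_s)$. Choose an open neighbourhood $U$ of $\Gamma$, in the classical topology, on which $h=1/f$ is holomorphic and which deformation retracts onto $\Gamma$. Since $\Gamma$ is a tree of spheres, $U$ is simply connected. The divisor of $h$ on $U$ is divisible by $k$, so $h$ has local holomorphic $k$th roots everywhere. By the monodromy theorem, $h=v^k$ for a holomorphic function $v$ on $U$.

The function $v$ is non-constant and vanishes on $\Gamma$, so its image contains a disc around $0$. For small $t\neq0$, the fibre $h^{-1}(t)$ lies in $U$, by compactness of $Z$. Thus $v$ maps this fibre onto the set of all $k$th roots of $t$. The fibre is connected, so $k=1$.
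\end{proof}

\begin{algorithm}\label{algpoly}\

\textbf{Input:} The form $\omega$ and the dicritical reduction.

\textbf{Output:} A primitive polynomial first integral and its genus, or $0$ if $\F$ has no polynomial first integral.
\begin{enumerate}
\item If $C_0$ is not invariant, or the solutions of \eqref{system} do not form a line spanned by a positive vector, return $0$. Otherwise let $(m_i)$ be the solution in coprime positive integers, and put $D_0=\sum m_iC_i$.
\item Solve the linear equation $\omega\wedge dP=0$ in polynomials $P$ of degree at most $H\cdot D_0$. If all solutions are constant, return $0$. Otherwise return a non-constant solution of least degree and the number $1+\frac12K\cdot D_0$.
\end{enumerate}
\end{algorithm}

\noindent\emph{Justification.} If there is a polynomial first integral, Theorem \ref{poly} gives a primitive polynomial one with $D=D_0$. Its degree and genus are then controlled by Lemma \ref{fibration}(b),(c), and first integrals of least degree are primitive. \qed

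\medskip
Comparing the returned genus with a prescribed $g$ gives the decision result of \cite[Corollary 3.25]{GMP}, now also for $g=1$.

\section{Examples}\label{examples}

We illustrate Algorithm \ref{algpoly}, first in genus one and then on an example of \cite{GMP}.

\begin{example}
Let $\omega=2y\,dy-3x^2dx$ on $\PP^2$. The dicritical reduction blows up a chain of nine free points, the first three on the line at infinity. Only the last exceptional curve $E_9$ is dicritical. So $\Gamma$ is the chain $E_1,\dots,E_8$, with $C_0$ attached to $E_3$, and all its components have self-intersection $-2$. The solution of \eqref{system} is
\[
D_0=3C_0+2E_1+4E_2+6E_3+5E_4+4E_5+3E_6+2E_7+E_8 .
\]
The degree is $m_0=3$, and Step (2) finds $y^2-x^3$. Since $K\cdot D_0=0$, the genus is $1$, and adjunction could not have determined the degree.
\end{example}

\begin{example}
Let $\omega=(2x+4x^3y^3)\,dx+(3y^2+3x^4y^2)\,dy$ on $\mathbb F_2$, as in \cite[Example 4.4]{GMP}. The dicritical reduction has $22$ centres. Write $C'$ for the strict transform of $x=\infty$, and number the exceptional curves as in that paper. Then $\Gamma$ contains the chain
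\[
\begin{array}{l|cccccc}
\text{curve}&C'&E_1&E_4&E_3&E_2&C_0\\ \hline
\text{self-intersection}&-1&-4&-2&-2&-2&-4\\
\text{solution of \eqref{system}}&2&2&6&5&4&3
\end{array}
\]
The rest of $\Gamma$ consists of five chains of $(-2)$-curves. One is attached to $E_4$ and has multiplicities $5,4,3,2,1$. The other four are attached to $C_0$ and have multiplicities $2,1$. Thus $\pi_*D_0=2F+3M$ and $H\cdot D_0=11$, and Step (2) finds $x^2+y^3+x^4y^3$. Since $K\cdot D_0=8$, the genus is $5$. In \cite{GMP} this value had to be supplied as input.
\end{example}

\end{document}
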